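\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}

\begin{document}
\title{\textbf{Thomson decompositions for arbitrary radial measures in the disk}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Thomson decomposition of $\Po^t(\mu)$, $0<t<\infty$, for every finite measure $\mu$ on the closed unit disk whose part in the open disk is rotation invariant and reaches the boundary. The part on the circle is arbitrary, and the radial part needs no density, no regularity and no particular rate of decay. The decomposition is given by a single real-variable condition on increasing chains of closed subsets of the circle. For regular weights, this condition reduces to the three known criteria, involving Carleson sets, arcs and Volberg's logarithmic integral. We show that the description by Carleson sets is false for general monotone weights, and we determine exactly for which radial measures Volberg's splitting theorem holds.
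\end{abstract}

\section{Introduction and main results}

\subsection{Background}

For a finite positive measure $\mu$ of compact support in the plane, $\Po^t(\mu)$ denotes the closure of the analytic polynomials in $L^t(\mu)$. By Thomson's theorem \cite{Th}, for $t\ge1$ this space is the direct sum of a full Lebesgue space and of spaces of analytic functions which contain no non-trivial characteristic functions. The theorem does not say which part of $\mu$ belongs to which summand. We settle this question for all measures of the form
\begin{equation}\label{mu}
d\mu=d\mu_\D+w\,dm+d\mu_s .
\end{equation}
Here $\mu_\D$ is a finite rotation invariant measure on the open unit disk $\D$ whose support reaches the unit circle $\T$, $m$ is the normalized Lebesgue measure on $\T$, the weight $w\ge0$ is integrable, and $\mu_s$ is a singular measure on $\T$. The space is said to \emph{split} if it contains every function in $L^t(\mu)$ which vanishes on $\D$. Deciding when this happens is the splitting problem studied by Kriete and MacCluer \cite{KM}.

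\subsection{Earlier work and our main result}

The known solutions concern $d\mu_\D=G(1-|z|)\,dA$ and fall into three regimes. Recall that a closed set is \emph{$h$-Carleson} if $\sum_I h(|I|)<\infty$, the sum being over its complementary arcs. We call these arcs the \emph{gaps} of the set.

\begin{enumerate}[(i)]
\item Suppose that the gauge $s\log(1/G(s))$ is continuous, increasing and zero at $s=0$. Khrushchev \cite{Kh} showed that for $w=1_E$ the obstruction to splitting is a Carleson subset of $E$ of positive measure. Malman \cite{M1} found the full decomposition for $G(s)=s^\alpha$, $w=1_E$ and $t=2$. General weights $w$ were treated by Bergqvist and Malman \cite{BM} and by Malman \cite{M3}: the analytic summand lives on the union of the Carleson sets on which $\log w$ is integrable. A Dini condition on the gauge, inherited from Khrushchev's argument, was removed in \cite{M4}.

\item Suppose that $G$ is increasing and smooth, decays at least exponentially, and that $\log\log(1/G)$ is integrable at $0$. Then arcs take the place of Carleson sets \cite{M2}.

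\item Suppose that $\log\log(1/G)$ is not integrable at $0$ and that $G$ is sufficiently regular. By Volberg's theorem \cite{Vo,VJ}, splitting is equivalent to $\int_\T\log w\,dm=-\infty$.
\end{enumerate}

The regularity assumptions are not merely technical. We shall exhibit a monotone $G$, lying between two standard weights of type (i), for which the answer in (i) is wrong. A general theorem therefore needs a new criterion.

The measure $\mu_\D$ will enter only through the functions
\begin{equation}\label{kdef}
k(s):=1+\log\frac{\mu(\D)}{\mu(\{z\in\D:1-|z|\le s\})},\qquad h(s):=s\,k(s),\qquad s>0 .
\end{equation}
We put $k(0)=\infty$. If $d\mu_\D=G(1-|z|)dA$ with $G$ non-decreasing, then for small $s$, up to additive constants, $k(s)$ lies between $\log\frac1{sG(s)}$ and $\log\frac1{sG(s/2)}$.

A \emph{chain} is a sequence $E_0\subset E_1\subset\cdots$ of non-empty closed subsets of $\T$. For $n\geq1$ we set
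\begin{equation}\label{Gamma}
\Gamma_n:=\sum_{I\text{ gap of }E_n}|I|\,k(|I|)+\int_{\T\setminus E_n}k\big(\dist(x,E_{n-1})\big)\,dm(x),
\end{equation}
and we call the chain \emph{admissible} if
\begin{equation}\label{adm}
\sum_{n\ge1}2^{-n}\Big(\Gamma_n+\int_{E_n}\log^+\frac1w\,dm\Big)<\infty .
\end{equation}
One may think of $E_n$ as the set where a certain harmonic measure has density at least $2^{-n}$. The \emph{core} of $w$, written $\core_k(w)$, is the essential union of the sets $E_0$ over all admissible chains. In other words, it is the smallest measurable set, up to Lebesgue measure zero, which contains almost all of each such $E_0$. The \emph{residual} is $\res_k(w):=\{w>0\}\setminus\core_k(w)$. The terminology is taken from \cite{M1}.

\begin{thmA}
Let $0<t<\infty$ and let $\mu$ be any measure of the form \eqref{mu}. Put
\[
d\mu_0:=1_{\res_k(w)}w\,dm+d\mu_s,\qquad d\mu_1:=d\mu_\D+1_{\core_k(w)}w\,dm .
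\]
Then
\[
\Po^t(\mu)=L^t(\mu_0)\oplus\Po^t(\mu_1).
\]
Each element of $\Po^t(\mu_1)$ is determined by its restriction to $\D$, and $\Po^t(\mu_1)$ contains no non-trivial characteristic functions. In particular, $\Po^t(\mu)$ splits if and only if there is no admissible chain with $|E_0|>0$.
\end{thmA}

\subsection{Application I: the scope of Carleson sets}

\begin{thmB}
\begin{enumerate}[(i)]
\item The set $\core_k(w)$ is always contained in the essential union of the $h$-Carleson sets on which $\log w$ is integrable. The two sets coincide if $k(s/2)\le Ck(s)$ for all $s>0$.
\item There are a non-decreasing weight $G$, with $\exp(-s^{-1/2})\le G(s)\le s^{1/3}$ for small $s$, and an $h$-Carleson set $E$ of positive measure, such that $\Po^t(\mu)$ splits for $d\mu=G(1-|z|)\,dA+1_E\,dm$.
\end{enumerate}
\end{thmB}

The doubling condition holds whenever $h$ is non-decreasing. For $G(s)=s^\alpha$ we have $k(s)\asymp\log(e/s)$, so Theorems A and B(i) contain the main theorem of \cite{M1} and its weighted version in \cite{M3}. Part (ii) shows that chains cannot be replaced by single Carleson sets.

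\subsection{Application II: arcs and Volberg's theorem}

A \emph{nest} is a decreasing sequence of non-empty open arcs $I_n$, with $|I_0|<1$, such that the chain $E_n=\T\setminus I_n$ satisfies $\sum_n2^{-n}\Gamma_n<\infty$. We say that $k$ has the \emph{Volberg property} if $\Po^t(\mu)$ splits for every $w$ with $\int_\T\log w\,dm=-\infty$.

\begin{thmC}
\begin{enumerate}[(i)]
\item If $\liminf_{s\to0}h(s)>0$ and $\int_0^1\log k\,ds<\infty$, then $\core_k(w)$ is the union of the open arcs on which $\log w$ is integrable.
\item If $\int_0^1\log k\,ds=\infty$, then $\core_k(w)$ has measure $0$ or $1$.
\item The Volberg property holds if and only if no nest exists. It fails if $\liminf_{s\to0}h(s)<\infty$. It holds if $\int_0^1\log^+h_*\,ds=\infty$, where $h_*(s):=\inf_{0<u\le s}h(u)$.
\end{enumerate}
\end{thmC}

Part (i) is the theorem of \cite{M2} without the smoothness assumption and for all $t$. Part (ii) is a form of Beurling's quasianalyticity theorem. The last condition in (iii) follows from $\int_0^1\log k\,ds=\infty$ if $h$ is non-increasing, or if $h(s)\ge s^{-\eps}$ near $0$; these are the customary hypotheses in Volberg's theorem. It was already known that some such hypothesis is needed, see \cite[\S7]{BV} and the Addendum to \cite{Ko}.

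\subsection{Application III: one-sided decay of Fourier coefficients}

\begin{corD}
Let $\beta_n=\int_\D|z|^{2n}d\mu_\D$ and let $E\subset\T$ be measurable. The closure in $L^2(E)$ of the set of functions $f\in L^2(E)$ with $\sum_{n\ge0}|\widehat f(n)|^2/\beta_n<\infty$ equals $L^2(\core_k(1_E))$.
\end{corD}

\subsection{A comment on the method and its limits}

To rule out splitting we apply Jensen's inequality in a subdomain of $\D$, following Khrushchev \cite{Kh}; see also \cite{KM,M4}. The new feature is that the domain has many generations of slits, each sheltering the next.

For the opposite direction we do not construct polynomials, as is done in \cite{Kh,M1,BM}, but study an annihilating function. We extend it to an almost analytic function in the manner of Dyn'kin \cite{Dy} and discard the set where the extension is small. The latter idea is Volberg's; see \cite{VJ,BV,Br,Ko}. What we add is a version of this argument valid for every $k$, and a way to extract a chain from the resulting harmonic measure.

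The proof of the inclusion $L^t(\mu_0)\subset\Po^t(\mu)$ does not use rotation invariance. The rest of Theorem A does, and we do not determine the decomposition for non-radial $\mu_\D$.

\subsection{Outline of the paper}

Section \ref{chains} shows that the core is insensitive to dilations of $k$. In Section \ref{harm} we pass from a chain to an estimate for polynomials, and in Section \ref{annih} from an annihilator to a chain. Theorem A is proved in Section \ref{pA}, and the applications in Sections \ref{pB} and \ref{pC}.

\subsection{Conventions and notation}

We use the conformal coordinates $z=e^{2\pi i(x+iy)}$. Thus $\T$ is $\mathbb R/\mathbb Z$ with $dm=dx$, and $y=y(z)>0$ is the \emph{height} of $z\in\D$, with $y(0)=\infty$. Distances, disks $B(\zeta,r)$ and derivatives refer to the variable $\zeta=x+iy$. We write $|A|=m(A)$. The arc concentric with $I$ and $L$ times as long is $LI$, and $P[\cdot]$ is the Poisson integral. Throughout,
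\[
W:=\log^+(1/w),\qquad U_n:=\T\setminus E_n,\qquad d_n(x):=\dist(x,E_n).
\]
The letter $C$ denotes a constant which may change from line to line. Standard facts on Hardy spaces and harmonic measure are taken from \cite{Ga,GM}.

\section{Chains, cores, and their properties}\label{chains}

In this section $k$ may be any \emph{majorant}, by which we mean a non-increasing right-continuous function $k:(0,\infty)\to[1,\infty)$ with $k(0+)=\infty$ and $k(s)=1$ for large $s$. The function \eqref{kdef} is a majorant, and so are its dilates $k(a\,\cdot)$. Put
\begin{equation}\label{sj}
s_j:=\min\{s>0:k(s)\le2^j\},\qquad j\ge0 .
\end{equation}
These numbers are positive and non-increasing, and they tend to zero. Since $k(s)>2^j$ exactly when $s<s_j$, we have $\sum_js_j<\infty$ if and only if $\int_0^1\log k\,ds<\infty$.

Deleting the first terms of an admissible chain leaves an admissible chain. Hence \emph{every} member of an admissible chain lies in the core, up to a null set.

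\subsection{Two elementary lemmas}

\begin{lemma}\label{cover}
If an open set $U\ne\T$ is the union of a countable family $\mathcal A$ of open arcs, then $\sum_Ih(|I|)\le\sum_{A\in\mathcal A}h(|A|)$, where $I$ runs through the components of $U$. Consequently, if the set $U_n$ of a chain is the union of $\mathcal A$, then
\[
\Gamma_n\le\sum_{A\in\mathcal A}\Big(h(|A|)+\int_Ak(d_{n-1})\,dm\Big).
\]
\end{lemma}

\begin{proof}
A component $I$ is the union of the arcs $A$ which it contains. Hence $|I|k(|I|)\le\sum_{A\subset I}|A|k(|I|)\le\sum_{A\subset I}|A|k(|A|)$.
\end{proof}

\begin{lemma}\label{dich}
\begin{enumerate}[(i)]
\item If $\int_0^1\log k\,ds=\infty$, then $|E_n|\to1$ for every chain with $\sum_n2^{-n}\Gamma_n<\infty$.
\item If $\int_0^1\log k\,ds<\infty$, $I$ is an open arc with $0<|I|<1$, and $\eps>0$, then there is a nest of arcs $I_n\supset I$ with $|I_0|<|I|+\eps$.
\end{enumerate}
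\end{lemma}

\begin{proof}
(i) The set $\{d_{n-1}<s_{2n}\}$ has measure at least $\min(1,|E_{n-1}|+s_{2n})$. On this set $k(d_{n-1})>4^n$, so its part in $U_n$ has measure at most $4^{-n}\Gamma_n$. Thus
\[
|E_n|\ge\min(1,|E_{n-1}|+s_{2n})-4^{-n}\Gamma_n .
\]
If $\sup_n|E_n|<1$, then summation gives $\sum_ns_{2n}<\infty$, contrary to the hypothesis.

(ii) Let $\delta_n=s_{N+\lfloor n/2\rfloor}$, with $N$ so large that $2\sum_n\delta_n<\min(\eps,1-|I|)$. Let $I_n$ be the open neighbourhood of $I$ of radius $\sum_{j>n}\delta_j$. Then $\Gamma_n\le k(|I|)+k(\delta_n)\le k(|I|)+2^{N+n/2}$.
\end{proof}

\subsection{Invariance under dilations}

The two halves of our proof lose different constants inside the argument of $k$. As $k$ need not be doubling, the next result is essential.

\begin{prop}\label{dil}
For every $a>0$ we have $\core_{k(a\cdot)}(w)=\core_k(w)$.
\end{prop}

\begin{proof}
Take $0<a<1$. A chain admissible for $k(a\,\cdot)$ is admissible for $k$. Conversely, let $(E_n)$ be admissible for $k$, and let $0<\eps<|E_0|$. We shall find a chain $(E_n')$ which is admissible for $k(a\,\cdot)$ and has $|E_0\setminus E_0'|<\eps$. This proves the claim for $a<1$, and the case $a>1$ follows by symmetry.

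Put $L=2/a$. If $\int_0^1\log k\,ds=\infty$, then by Lemma \ref{dich}(i) we may delete the first terms of the chain and assume that $|U_0|<\eps/(2L)$. In this case no gap is called large. Otherwise, we select finitely many gaps of $E_0$, called \emph{large}, such that the remaining ones have total length less than $\eps/(2L)$. Lemma \ref{dich}(ii), applied to $k(a\,\cdot)$, gives a nest around each large gap, and we arrange that these nests add a total length less than $\eps/2$.

Call a gap of $E_n$ \emph{small} if it is not contained in a large gap. Let $U_n'$ be the union of the $n$th arcs of the nests and of the arcs $LI$, where $I$ is a small gap of $E_n$. These sets decrease, $U_n'\supset U_n$, and $|U_0'\setminus U_0|<\eps$. So $E_n'=\T\setminus U_n'$ is a chain with $\int_{E_n'}W\le\int_{E_n}W$.

We estimate its numbers \eqref{Gamma}, formed with $k(a\,\cdot)$, by Lemma \ref{cover}. The nests give a finite contribution to \eqref{adm}. Let $I=(\alpha,\beta)$ be a small gap of $E_n$, let $I'=(\alpha',\beta')$ be the gap of $E_{n-1}$ containing it, and let $D:I\to LI$ be the increasing affine bijection. For $x\in I$, the distance from $Dx$ to the right endpoint of $LI'$ is
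\[
L(\beta-x)+(\beta'-\beta)+\tfrac{L-1}2\big(|I'|-|I|\big)\ge\tfrac L2(\beta'-x).
\]
The same holds on the left. Hence $a\dist(Dx,E'_{n-1})\ge d_{n-1}(x)$, and
\[
|LI|\,k(a|LI|)+\int_{LI}k\big(a\dist(x,E_{n-1}')\big)dx\le L\Big(h(|I|)+\int_Ik(d_{n-1})\,dm\Big).
\]
The small gaps of $E_n$ thus contribute at most $L\Gamma_n$.
\end{proof}

\section{A harmonic measure construction}\label{harm}

From now on $k$ is given by \eqref{kdef}.

\subsection{Growth of polynomials}

If $k$ grows more slowly than $\log(1/s)$, then $k$ alone does not bound $\log|p|$ pointwise. A harmonic correction repairs this.

\begin{lemma}\label{growth}
There is a constant $C$ such that for each polynomial $p$ with $\int|p|^td\mu_\D\le1$ there is a continuous $\Psi\ge0$ on $\T$ with $\int\Psi\,dm\le C$ and
\[
t\log|p(z)|\le C+4k\Big(\frac{1-|z|}2\Big)+P[\Psi](z),\qquad z\in\D .
\]
\end{lemma}

\begin{proof}
Integral means increase with the radius and $\mu_\D$ is radial, so
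\begin{equation}\label{means}
\int_\T|p(r\xi)|^t\,dm(\xi)\le \frac{e^{k(1-r)}}{\mu(\D)}\int|p|^t\,d\mu_\D,\qquad0\le r<1 .
\end{equation}
Let $r_j=1-s_j$, $\psi_j(\xi)=|p(r_j\xi)|^t$ and $\Psi=\sum_j\exp(-2^{j+1})\psi_j$. Then $\int\Psi\,dm\le C$. Given $z$, take the least $j\ge0$ with $2^j\ge k((1-|z|)/2)$. Then $s_j\le(1-|z|)/2$ and $2^j\le2k((1-|z|)/2)$. By subharmonicity and Harnack's inequality,
\[
|p(z)|^t\le P[\psi_j](z/r_j)\le CP[\psi_j](z)\le C\exp(2^{j+1})P[\Psi](z).
\]
Take logarithms and use $\log u\le u$.
\end{proof}

\subsection{The slit domain}

Given a chain, let $\Omega_0:=\{z\in\D:y>d_0(x)/5\}$, the origin included. This is a Jordan domain with rectifiable boundary. Let $\widetilde\Gamma_n$ be the quantity \eqref{Gamma} formed with $k(\cdot/320)$.

\begin{lemma}\label{slit}
For each chain and each $N\ge1$ there is a domain $\Omega$, with $\Omega_0\subset\Omega\subset\D$, whose harmonic measure $\omega$ at the origin satisfies
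\begin{enumerate}[(i)]
\item $\omega\le C8^{-n}m$ on $U_n$, for $0\le n\le N$,
\item $\displaystyle\int_\D k\Big(\frac{1-|z|}2\Big)d\omega\le C\sum_{n\ge1}4^{-n}\,\widetilde\Gamma_n$.
\end{enumerate}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Put $b_n=(1+2^{-n})/10$ and $T_n=\{0<y<b_nd_n(x)\}$. For a gap $I$ of $E_n$, $1\le n\le N$, let
\[
\delta_I=\tfrac12\min\big(|I|,\dist(I,E_{n-1})\big),\qquad\rho_I(x)=b_n\big(\delta_I+\dist(x,\T\setminus I)\big),
\]
and let $\widehat I$ be the closed $\delta_I$-neighbourhood of $I$. The \emph{roof} $R_I$ is the graph of $\rho_I$ over $\widehat I$. The choice of $\delta_I$ ensures that
\begin{equation}\label{under}
b_nd_n\le\rho_I\ \text{ on }I,\qquad\rho_I\le b_nd_{n-1}\ \text{ on }\widehat I .
\end{equation}
In particular, the roofs miss $\Omega_0$. Since $\rho_I\le|I|$, only finitely many of them reach any given height, so their union is relatively closed in $\D$. Let $\Omega$ be the component of its complement in $\D$ which contains $0$.

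Every boundary point of $\Omega$ lies on a non-degenerate continuum in the complement, so $\Omega$ is regular. Let $\Gr$ be its Green function with pole at $0$, extended by zero, and normalized so that the Green function of $\D$ is $y$. Away from the pole, $\Gr$ is continuous and subharmonic with $\Delta\Gr=\omega$. Also $0\le\Gr\le y$ in $\D$. Jensen's formula gives
\begin{equation}\label{riesz}
\omega(B(\zeta,r))\le C\sup_{B(\zeta,2r)}\Gr,\qquad r<1/4 .
\end{equation}

We claim that
\begin{equation}\label{green}
\Gr\le8^{-n}y\quad\text{on }T_n,\qquad0\le n\le N .
\end{equation}
This holds for $n=0$. Suppose that $\Gr\le\lambda y$ on $T_{n-1}$, and fix a gap $I$ of $E_n$. If $\delta=\delta_I=0$, then $\Gr$ vanishes on the boundary of the region under $R_I$, and hence in that region.

If $\delta>0$, then the region under $R_I$ ends on either side in a rectangle of width $\delta$ and height $Y=b_n\delta\le\delta/5$. Let $x=x_0$ be the middle line of one of these rectangles. The function $\Gr$ vanishes on the horizontal sides, and by \eqref{under} it is at most $\lambda y$ on the vertical sides. By the maximum principle, in the rectangle we have
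\[
\Gr\le\lambda Y\sin\Big(\frac{\pi y}{2Y}\Big)\frac{\cosh(\pi(x-x_0)/2Y)}{\cosh(\pi\delta/4Y)} .
\]
On the middle line this is at most $\lambda\pi y/(2\cosh(5\pi/4))\le\lambda y/8$. A second use of the maximum principle gives $\Gr\le\lambda y/8$ under the roof, between the two middle lines. By \eqref{under}, this region contains the part of $T_n$ over $I$. So \eqref{green} holds. Part (i) follows by applying \eqref{riesz} to small disks centered on $U_n$.

For (ii), let $\zeta=x+iy\in R_I$ with $y>0$, and put $r=2^{-n-4}y$. We have $b_{n-1}/b_n\ge1+2^{-n-1}$, so \eqref{under} shows that $b_{n-1}d_{n-1}(x')\ge y+6r$ when $|x'-x|\le2r$. Thus $B(\zeta,2r)\subset T_{n-1}$, and \eqref{riesz} and \eqref{green} give
\[
\omega(B(\zeta,r))\le C8^{-n}y\le C4^{-n}r .
\]
The part of $R_I$ over the arc $V$ with center $x$ and length $r$ lies in this disk. Moreover $|V\cap\widehat I|\ge r/2$, and $y/2\le\rho_I\le2y$ on $V\cap\widehat I$. Cover $\widehat I\cap\{\rho_I>0\}$ by countably many such arcs $V$ with bounded overlap. Since $1-|z|\ge y$ on the roofs, we obtain
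\[
\int_{R_I\cap\D}k\Big(\frac{1-|z|}2\Big)d\omega\le C4^{-n}\int_{\widehat I}k\Big(\frac{\rho_I}8\Big)dx\le C4^{-n}\int_0^{|I|}k\Big(\frac{\delta_I+s}{160}\Big)ds .
\]
If $2\delta_I=|I|$, then the last integral is at most $|I|k(|I|/320)$. If $2\delta_I=\dist(I,E_{n-1})$, parametrize $I$ by the length $s$ measured from the endpoint nearest to $E_{n-1}$. Then $d_{n-1}\le2\delta_I+s$, so the integral is at most $\int_Ik(d_{n-1}/320)\,dm$. Summation over all roofs proves (ii).
\end{proof}

\subsection{A two-constants inequality}

\begin{prop}\label{two}
Let $(E_n)$ be admissible for $k(\cdot/320)$ and $w$, and let $A\subset E_0$ be a Borel set with $|A|>0$. There are $C,\gamma>0$ such that
\[
|p(0)|^t\le C\Big(\int_A|p|^tw\,dm\Big)^\gamma
\]
for all polynomials $p$ with $\int|p|^td\mu\le1$.
\end{prop}

\begin{proof}
Let $\gamma$ be the harmonic measure of $A$ in $\Omega_0$, seen from the origin. By the theorem of F. and M. Riesz on rectifiable Jordan domains, $\gamma>0$. Fix $N$ and take $\omega$ from Lemma \ref{slit}. Domain monotonicity gives $\omega(A)\ge\gamma$, and $\omega\le m$ on $\T$. We start from
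\[
t\log|p(0)|\le\int t\log|p|\,d\omega .
\]
Below, constants do not depend on $N$ or $p$.

The integral over $\D$ is at most $C$, by Lemma \ref{growth}, Lemma \ref{slit}(ii) and the identity $\int P[\Psi]\,d\omega=\int\Psi\,dm$. The integral over $U_N$ is at most $C8^{-N}t\log^+\|p\|_\infty$, the supremum being taken over $\T$. On $E_N$ we use $t\log|p|\le\log(|p|^tw)+W$. By Lemma \ref{slit}(i),
\[
\int_{E_N}W\,d\omega\le\int_{E_0}W\,dm+C\sum_{n\ge1}8^{-n}\int_{E_n}W\,dm\le C .
\]
Next, $\int_{E_N\setminus A}\log(|p|^tw)\,d\omega\le\int_\T|p|^tw\,dm\le1$. Finally, put $X=\int_A|p|^tw\,dm\le1$. Concavity of the logarithm gives
\[
\int_A\log(|p|^tw)\,d\omega\le\omega(A)\log\frac X{\omega(A)}\le\gamma\log X+1 .
\]
Add these estimates and let $N\to\infty$.
\end{proof}

\section{A chain obtained from an annihilator}\label{annih}

The goal of this section is the following statement.

\begin{prop}\label{ann}
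Let $1<t<\infty$ and $1/t+1/t'=1$. Suppose that $\phi\in L^{t'}(\mu)$ and $\int p\phi\,d\mu=0$ for all polynomials $p$. Then $\phi=0$ almost everywhere with respect to $\mu_0$.
\end{prop}

\subsection{Approximation on the circle}

Put $d\nu=\phi\,d\mu$. Sweeping $\nu|_\D$ to $\T$ with the Poisson kernel produces an absolutely continuous measure, whose sum with $\nu|_\T$ annihilates the polynomials. By the theorem of F. and M. Riesz on analytic measures, $\nu|_\T$ is absolutely continuous. So $\phi=0$ almost everywhere with respect to $\mu_s$, and $\nu|_\T=f\,dm$ with $f=\phi w$. It remains to show that $f$ vanishes almost everywhere outside the core. We may assume that $f\ne0$.

With $s_j$ as in \eqref{sj}, put
\[
\eps_j=\exp\Big(-\frac{2^j}{5t}\Big),\qquad n_j=\Big\lceil\frac{2^{j+1}}{s_j}\Big\rceil,\qquad c=\frac1{800t},\qquad y_j=c\,s_{j+1}.
\]
Let $q$ be a polynomial bounded by $1$ in $\D$. We divide $\D$ at $1-|z|=s_j/2$, and use H\"older's inequality and $k(s_j/2)>2^j$, to get
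\[
\Big|\int_\T z^{n_j}qf\,dm\Big|\le\int_\D|z|^{n_j}d|\nu|\le Ce^{-n_js_j/2}+Ce^{-k(s_j/2)/t}\le C\eps_j^5 .
\]
The supremum of the left side over such $q$ is the distance in $L^1(m)$ from $z^{n_j}f$ to $H^1_0$. Hence there are functions $F_j$ such that $z^{n_j}F_j$ is a polynomial and $\|f-F_j\|_1\le C\eps_j^5$. In particular, $F_j\to f$ almost everywhere on $\T$. Put
\[
D_j=F_{j+1}-F_j,\qquad H=P\Big[1+\sum_j\eps_j^{-4}|D_j|\Big].
\]
The series converges in $L^1(m)$, so $H\ge1$ is harmonic in $\D$. We have $|D_j|\le e^{2\pi n_{j+1}y}P[|D_j|]$, and $6\pi n_{j+1}y_j\le48\pi c\,2^j\le2^j/(5t)$. This gives the first of the estimates
\begin{equation}\label{Dj}
|D_j|\le\eps_j^3H\quad(0<y\le3y_j),\qquad|D_j'|\le C\eps_j^3H/y\quad(0<y\le2y_j).
\end{equation}
The second follows from the first by Cauchy's estimate and Harnack's inequality.

\subsection{An almost analytic extension}

Let $Z_u$ be planar Brownian motion started at $0$, and let $\tau_0$ be its exit time from $\D$. Given a relatively closed set $S\subset\D\setminus\{0\}$, let $\tau$ be the exit time from $\D\setminus S$. The distribution of $Z_{\tau_0}$ on the event $\{\tau=\tau_0\}$ has the form $g\,dm$ with $0\le g\le1$. We call $g$ the \emph{survival density} of $S$. It is the density on $\T$ of the harmonic measure of $\D\setminus S$.

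\begin{lemma}\label{ext}
For each large $N$ there is a relatively closed set $S=S^N$ in $\D$, contained in $\{0<y<1\}$, whose survival density $g=g^N$ satisfies
\begin{equation}\label{finite}
\mathbb E\big[k(y(Z_\tau)/c);\ \tau<\tau_0\big]<\infty,\qquad\int_\T gW\,dm<\infty .
\end{equation}
Moreover, $\int_{\{f\ne0\}}(1-g^N)\,dm\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
For large $N$ we have $F_N\not\equiv0$, so $F_N=z^{-d}Q$ with an integer $d$ and a polynomial $Q$ such that $Q(0)\ne0$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
\Phi=F_N+\sum_{j\ge N}\chi(y/y_j)D_j,\qquad\eps(y)=\max\{\eps_j:j\ge N,\ y_j\le y\},
\]
and
\[
S=\{0<y\le2y_N:\ |\Phi|\le\eps(y)H\}.
\]
The sum is locally finite. The function $\eps(y)$ is upper semicontinuous, so $S$ is relatively closed in $\D$. If $j$ realizes the maximum in $\eps(y)$, then $k(y/c)\le k(s_{j+1})\le2^{j+1}$. Therefore
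\begin{equation}\label{onS}
H-\log|\Phi|\ge\log\frac1{\eps(y)}\ge\frac{k(y/c)}{10t}\quad\text{on }S .
\end{equation}
Telescoping and \eqref{Dj} also give
\begin{equation}\label{tele}
|\Phi-F_j|\le H\sum_{q\ge j}\eps_q^3\quad\text{if }0<y\le2y_N,\text{ and either }j\le N\text{ or }y\le y_j .
\end{equation}

We next correct $\log|\Phi|$ to a subharmonic function. Here constants may depend on $N$. Let $J(y)=\{j\ge N:y_j\le y\le2y_j\}$. For $0<y\le2y_N$, the estimates \eqref{Dj} yield
\[
|\Phi|+y|\partial\Phi|\le CH,\qquad y|\bar\partial\Phi|+y^2|\Delta\Phi|\le CH\sum_{j\in J(y)}\eps_j^3 .
\]
At a point of this strip outside $S$ we have $|\Phi|>\eps(y)H$, and $\eps(y)\ge\eps_j$ for all $j\in J(y)$. So at such a point
\[
\big|\Delta\log|\Phi|\big|\le\frac{|\Delta\Phi|}{|\Phi|}+4\frac{|\partial\Phi||\bar\partial\Phi|}{|\Phi|^2}\le\frac C{y^2}\sum_{j\in J(y)}\eps_j=:A(y).
\]
Since $\int_0^\infty yA(y)\,dy\le C\sum_j\eps_j<\infty$, the function $a(y)=\int_y^\infty(s-y)A(s)\,ds$ is bounded. It satisfies $a''=A$ and vanishes for $y\ge2y_N$, where $z^d\Phi=Q$. It follows that
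\[
v:=C_1+H-\log|z^d\Phi|-a(y)
\]
is superharmonic in $\D\setminus S$, with $v(0)<\infty$. We choose the constant $C_1$ so large that $v\ge0$ in $\D$ and $v\ge H-\log|\Phi|$ for $0<y\le2y_N$. The function $v:\D\to[0,\infty]$ is continuous. Optional stopping along an exhaustion of $\D\setminus S$ and Fatou's lemma give
\begin{equation}\label{fatou}
\mathbb E\Big[\liminf_{u\uparrow\tau}v(Z_u)\Big]\le v(0)<\infty .
\end{equation}
Together with \eqref{onS}, this proves the first half of \eqref{finite}.

Almost surely, the positive local martingale $H(Z_u)$, $u<\tau_0$, is bounded, and $F_j(Z_{\tau_0})\to f(Z_{\tau_0})$. Each $F_j$ is continuous near $\T$, so \eqref{tele} implies that $\Phi(Z_u)\to f(Z_{\tau_0})$ as $u\uparrow\tau_0$. Thus \eqref{fatou} gives $\int g\log^+(1/|f|)\,dm<\infty$. Since $|f|=(|\phi|^{t'}w)^{1/t'}w^{1/t}$, we have
\[
W\le t\log^+(1/|f|)+(t/t')|\phi|^{t'}w,
\]
and the second half of \eqref{finite} follows.

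To prove the last assertion, fix a path with the two almost sure properties above and with $\beta:=|f(Z_{\tau_0})|>0$. Let $M=\sup_uH(Z_u)$. Choose $j$ such that $|F_j(Z_{\tau_0})|>\beta/2$ and $M\sum_{q\ge j}\eps_q^3<\beta/4$. Then choose $u_0<\tau_0$ such that $|F_j(Z_u)|>\beta/2$ for $u_0<u<\tau_0$. For all large $N\geq j$, the path stays above height $2y_N$ until time $u_0$, and $M\eps_N<\beta/4$. At later points of the path with $y\le2y_N$, \eqref{tele} gives $|\Phi|>\beta/4>\eps(y)H$. So the path misses $S^N$ for all large $N$. By dominated convergence,
\[
\int_{\{f\ne0\}}(1-g^N)\,dm=\mathbb P\big(f(Z_{\tau_0})\ne0,\ \tau<\tau_0\big)\to0 .\qedhere
\]
\end{proof}

\subsection{Extraction of the chain}

\begin{lemma}\label{extract}
Let $S\subset\{0<y<1\}$ be relatively closed in $\D$, and suppose that \eqref{finite} holds. Then almost every point of $\{g\ge1/2\}$ lies in $\core_k(w)$.
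\end{lemma}

\begin{proof}
We may assume that $|\{g\ge1/2\}|>0$. For $l\ge0$, let $S_l=S\cap\{y\ge2^{-l}\}$ and let $g_l$ be its survival density. Then $g_0=1$ and $g_l\downarrow g$.

For $l\ge1$, the number $\|g_{l-1}-g_l\|_1$ is the probability that the path hits $S_l$ but not $S_{l-1}$. These events are disjoint. On the $l$th of them we have $\tau<\tau_0$ and $y(Z_\tau)<2^{1-l}$. So, for the majorant $\kappa(s)=k(2^7s/c)$, \eqref{finite} gives
\begin{equation}\label{sum}
\sum_{l\ge1}\kappa(2^{-l-6})\,\|g_{l-1}-g_l\|_1<\infty .
\end{equation}

We need a Harnack inequality on the boundary. Let $V\ge0$ be harmonic in the strip $0<y<R$ and vanish continuously on $y=0$, and put $\gamma(x)=\partial_yV(x,0)$. By reflection, $V=\sum_{n\geq1}a_nr^n\sin n\theta$ for $r<R$, in polar coordinates around a boundary point $x$. Positivity and $|\sin2\theta|\le2\sin\theta$ give $|a_2|R\le2a_1$. Since $\gamma(x)=a_1$ and $\gamma'(x)=2a_2$, we get $|\gamma'|\le4\gamma/R$.

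Let $\Gr_l$ be the Green function with pole at $0$ of the component of $\D\setminus S_l$ containing $0$, extended by zero. Both $\Gr_l$ and $\Gr_{l-1}-\Gr_l$ are functions $V$ as above, with $R=2^{-l}$. Their normal derivatives are $g_l$ and $g_{l-1}-g_l$. Taking these continuous representatives, and $g=\lim_lg_l$ everywhere, we conclude that
\begin{equation}\label{harnack}
\gamma(x')\le\sqrt2\,\gamma(x)\quad\text{if }|x-x'|\le3\cdot2^{-l-6}\text{ and }\gamma\in\{g_l,\ g_{l-1}-g_l\}.
\end{equation}

Say that a closed dyadic arc has generation $l\ge0$ if its length is $2^{-l-6}$. For $0<\lambda<1$, let $\mathcal F(\lambda)$ consist of the maximal dyadic arcs $J$ such that $\min_Jg_l<\lambda$, where $l$ is the generation of $J$. Then $l\ge1$, and by \eqref{harnack}
\begin{equation}\label{levels}
\{g<\lambda\}\subset\bigcup_{J\in\mathcal F(\lambda)}J\subset\bigcup_{J\in\mathcal F(\lambda)}5J\subset\{g<\sqrt2\lambda\}.
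\end{equation}
If $J\in\mathcal F(\lambda)$ has generation $l$, then maximality gives $\min_Jg_l<\lambda\le\min_Jg_{l-1}$. For a fixed $J$, the set of such $\lambda$ has measure at most
\[
\max_J\,(g_{l-1}-g_l)\le\frac{\sqrt2}{|J|}\int_J(g_{l-1}-g_l)\,dm .
\]
Hence, by \eqref{sum}, the function $e(\lambda):=\sum_{J\in\mathcal F(\lambda)}|J|\kappa(|J|)$ is integrable on $(0,1)$. For $n\ge0$, choose $\lambda_n\in(2^{-n-2},2^{-n-3/2})$ such that $e(\lambda_n)$ does not exceed the mean of $e$ over this interval. Then
\[
\sum_n2^{-n}e(\lambda_n)<\infty,\qquad\sqrt2\lambda_n<\lambda_{n-1},\qquad\sqrt2\lambda_0<1/2 .
\]

Let $U_n$ be the union of the open arcs $3J$, $J\in\mathcal F(\lambda_n)$, and let $E_n=\T\setminus U_n$. By \eqref{levels}, we have $E_0\supset\{g\ge1/2\}$, and $5J\subset U_{n-1}$ for $J\in\mathcal F(\lambda_n)$, $n\geq1$. So $(E_n)$ is a chain, and $d_{n-1}\ge|J|$ on $3J$. By Lemma \ref{cover}, the quantity \eqref{Gamma} formed with $\kappa$ is at most $6e(\lambda_n)$.

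Finally, $g\ge\lambda_n>2^{-n-2}$ on $E_n$, so $\sum_n2^{-n}1_{E_n}\le8g$ and
\[
\sum_n2^{-n}\int_{E_n}W\,dm\le8\int gW\,dm<\infty .
\]
The chain is therefore admissible for $\kappa$. By Proposition \ref{dil}, $\core_\kappa(w)=\core_k(w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ann}]
The singular part has already been dealt with. By Lemmas \ref{ext} and \ref{extract},
\[
\big|\{f\ne0\}\setminus\core_k(w)\big|\le\big|\{f\ne0\}\cap\{g^N<1/2\}\big|\le2\int_{\{f\ne0\}}(1-g^N)\,dm ,
\]
and the right side tends to zero as $N\to\infty$.
\end{proof}

\section{Proof of Theorem A}\label{pA}

For $t>1$, Proposition \ref{ann} and the Hahn--Banach theorem give $L^t(\mu_0)\subset\Po^t(\mu)$. For $t\le1$, the bounded functions in $L^t(\mu_0)$ belong to $\Po^2(\mu)$, hence to $\Po^t(\mu)$, and the same inclusion follows by density. Subtracting from each polynomial its $\mu_0$-part, we obtain $\Po^t(\mu)=L^t(\mu_0)\oplus\Po^t(\mu_1)$.

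By \eqref{means}, a sequence of polynomials which converges in $L^t(\mu_\D)$ converges locally uniformly in $\D$. So each element of $\Po^t(\mu_1)$ has an analytic representative in $\D$. Let $\mathcal N$ be the closed subspace of those elements which vanish on $\D$. We show that $\mathcal N=\{0\}$.

Clearly $z\mathcal N\subset\mathcal N$. If polynomials $p_n$ converge to $f\in\mathcal N$, then they tend to zero locally uniformly in $\D$, and so $(p_n-p_n(0))/z$ converges to $\bar zf$. Thus $\mathcal N$ is invariant under multiplication by trigonometric polynomials. By bounded almost everywhere approximation, it is invariant under multiplication by all bounded Borel functions on $\T$.

Suppose that $\mathcal N\ne\{0\}$. Then $1_A\in\mathcal N$ for some $A\subset\core_k(w)$ with $|A|>0$. By Proposition \ref{dil} we may shrink $A$ so that it lies in the first set of a chain admissible for $k(\cdot/320)$ and $w$. All members of this chain lie in the core, up to null sets, so it is also admissible for the weight $1_{\core_k(w)}w$. Choose polynomials converging to $1-1_A$ in $L^t(\mu_1)$. They are bounded in norm, tend to $1$ at the origin, and tend to $0$ in $L^t(1_Aw\,dm)$. This contradicts Proposition \ref{two}, applied to $\mu_1$. Hence $\mathcal N=\{0\}$.

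If $1_B\in\Po^t(\mu_1)$, then its analytic representative $F$ satisfies $F^2=F$ on a set of positive length in some circle inside $\D$. So $F\equiv0$ or $F\equiv1$. Then $1_B$ or $1-1_B$ lies in $\mathcal N$, and $1_B$ is trivial. The statement about splitting follows, since $w>0$ almost everywhere on the core. \qed

\section{Proof of Theorem B}\label{pB}

\begin{proof}[Proof of part (i)]
For $n\ge1$, the member $E_n$ of an admissible chain is an $h$-Carleson set on which $\log w$ is integrable. This gives the first statement.

If $k$ is doubling, there is $\beta>0$ such that $k(\lambda s)\le C\lambda^{-\beta}k(s)$ for $0<\lambda\le1$. Choose $\theta\in(0,1)$ with $\theta^{-\beta}<2$. Let $E$ be an $h$-Carleson set on which $\log w$ is integrable, and let $0<\eps<|E|$. Define $U_n$ as the union of the arcs $(1+\eps\theta^n)I$, where $I$ runs through the gaps of $E$. On such an arc we have $d_{n-1}\ge\frac12\eps(1-\theta)\theta^n|I|$. Lemma \ref{cover} gives
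\[
\Gamma_n\le C_\eps\,\theta^{-\beta n}\sum_Ih(|I|).
\]
Since $E_n\subset E$, the chain is admissible. Also $|E\setminus E_0|\le\eps$, so almost all of $E$ lies in the core.
\end{proof}

\begin{proof}[Proof of part (ii)]
Define $K_1=4$, $K_{j+1}=4^{K_j}$ and $\sigma_j=16^{-K_j}=K_{j+1}^{-2}$. Let $G=e^{-K_{j+1}}$ on $[\sigma_{j+1},\sigma_j)$ for $j\ge1$, and $G=e^{-K_1}$ on $[\sigma_1,1]$. Then $G$ is non-decreasing, and $\frac13\log(1/s)\le\log(1/G(s))\le s^{-1/2}$ for $s<\sigma_1$. From \eqref{kdef} we read off that, for large $j$,
\begin{equation}\label{kex}
k(s)\ge K_{j+1}\quad\text{if }s<\sigma_j,\qquad\qquad k(2\sigma_j)\le CK_j .
\end{equation}
Let $V_j$ be the union of $N_j=16^{K_j}/(2^{j+1}K_j)$ equally spaced open arcs of length $2\sigma_j$. Thus $|V_j|=2^{-j}/K_j$. The set $E=\T\setminus\bigcup_jV_j$ has measure at least $3/4$. It is $h$-Carleson by Lemma \ref{cover}, since $\sum_j|V_j|k(2\sigma_j)<\infty$.

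Suppose that $(E_n)$ is admissible for $w=1_E$, and that $|E_0|>0$. Deleting the first term, we may assume that $E_0$ is $h$-Carleson. Admissibility forces $|E_n\cap V_j|=0$ for all $n$ and $j$. Fix a large $j$ and put $\eta=\sigma_j/2$. On the translate $E_{n-1}+\eta$ we have $k(d_{n-1})\ge K_{j+1}$, so
\[
|(E_{n-1}+\eta)\setminus E_n|\le\Gamma_n/K_{j+1}\le C2^n/K_{j+1}.
\]
By induction, $|(E_0+n\eta)\setminus E_n|\le C2^{n+1}/K_{j+1}$. Hence the set $V_j^*:=\bigcup_{n=1}^{K_j}(V_j-n\eta)$ satisfies
\[
|E_0\cap V_j^*|\le C2^{K_j}/K_{j+1}=C2^{-K_j}.
\]
This set has period $1/N_j$ and measure at least $N_jK_j\eta=2^{-j-2}$.

Let $X_j$ be the complement of those gaps of $E_0$ which have length at least $\sigma_{j-1}$. It contains $E_0$ and has at most $K_j^2$ components. By periodicity, for large $j$,
\[
|X_j\cap V_j^*|\ge|V_j^*|\big(|E_0|-K_j^2/N_j\big)\ge2^{-j-3}|E_0| .
\]
So the gaps of $E_0$ shorter than $\sigma_{j-1}$ have total length at least $2^{-j-3}|E_0|-C2^{-K_j}$. By \eqref{kex},
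\[
\sum_{I\text{ gap of }E_0}h(|I|)\ge K_j\big(2^{-j-3}|E_0|-C2^{-K_j}\big)\to\infty ,
\]
a contradiction. The core is therefore a null set, and the space splits by Theorem A.
\end{proof}

\section{Proofs of Theorem C and Corollary D}\label{pC}

\begin{proof}[Proof of Theorem C]
(i) The function $h$ is bounded below on $(0,1]$. So, for $n\ge1$, the member $E_n$ of an admissible chain has finitely many gaps. It is thus a finite union of points and of arcs on which $\log w$ is integrable. Conversely, let $\log w$ be integrable on a closed arc $A\ne\T$ of positive length. Lemma \ref{dich}(ii), applied to $I=\T\setminus A$, gives admissible chains inside $A$ with $|A\setminus E_0|$ as small as we please.

(ii) This follows from Lemma \ref{dich}(i), because each member of an admissible chain lies in the core.

(iii) Suppose that $(I_n)$ is a nest. If $|I_n|\not\to0$, let $w$ be the characteristic function of $\T\setminus\bigcap_nI_n$. If $|I_n|\to0$, put $A_n=I_{n-1}\setminus I_n$ and define $w$ by
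\[
\log\frac1w=\sum_{n:\,|A_n|>0}\frac{1_{A_n}}{|A_n|}.
\]
In both cases $\int_\T\log w\,dm=-\infty$, while $\int_{\T\setminus I_n}W\,dm\le n$. The chain $(\T\setminus I_n)$ is admissible, so the Volberg property fails by Theorem A.

If $\liminf_{s\to0}h(s)<\infty$, then a nest exists. Indeed, take concentric arcs with $|I_n|\le|I_{n-1}|/3$ and $\sup_nh(|I_n|)<\infty$, and note that $\Gamma_n\le2h(|I_n|)$.

Suppose now that the Volberg property fails. We want to find a nest, so we may assume that $\liminf_{s\to0}h(s)=\infty$. By Theorem A, some $w$ with $\int_\T\log w\,dm=-\infty$ has an admissible chain with $|E_0|>0$. Each $E_n$, $n\ge1$, has at least one gap and only finitely many. K\"onig's lemma gives gaps $I_n$ of $E_n$ with $I_0\supset I_1\supset\cdots$. On $I_n$ we have $d_{n-1}=\dist(\cdot,\T\setminus I_{n-1})$, so these arcs form a nest.

Finally, suppose that $\int_0^1\log^+h_*\,ds=\infty$ and that $(I_n)$ is a nest. Then $h(s)\to\infty$ as $s\to0$, so $k$ is not integrable at $0$. The numbers $\delta_n=\min(|I_n|,|I_{n-1}|-|I_n|)$ are summable. If $\delta_n=|I_n|$, then $\Gamma_n\ge h(\delta_n)$. Otherwise $\Gamma_n\ge\int_0^{|I_n|}k(\delta_n+s)\,ds$, which forces $\delta_n>0$ and $\Gamma_n\ge h(2\delta_n)/2$. In both cases
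\[
h_*(2\delta_n)\le2\Gamma_n\le C2^n .
\]
As $h_*$ is non-increasing, the set $\{h_*>C2^n\}$ has measure at most $2\delta_n$. Hence $\log^+h_*$ is integrable on $(0,1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary D]
Let $d\mu=d\mu_\D+1_E\,dm$, and let $\mathcal S$ be the set of functions in the statement. A function $f\in L^2(E)$ belongs to $\mathcal S$ exactly when $p\mapsto\int p\bar f\,dm$ is bounded on the polynomials in the norm of $L^2(\mu_\D)$. By the Riesz representation theorem, this means that $f$ is the restriction to $\T$ of a function orthogonal to $\Po^2(\mu)$. So a function in $L^2(E)$ is orthogonal to $\mathcal S$ if and only if its extension by zero lies in $\Po^2(\mu)$. By Theorem A, these functions form the space $L^2(\res_k(1_E))$, whose orthogonal complement in $L^2(E)$ is $L^2(\core_k(1_E))$.
\end{proof}

\end{document}
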